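# A BOUND ON MULTIPLE SOFT EMISSIONS AT ALL MULTIPLICITIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the exact colour-ordered tree-level probability for emitting $r$ soft gluons equals the strongly ordered formula of dipole showers up to a factor bounded above and below by exponentials in $r$. The bounds hold for every $r$, uniformly in all energies and angles, and the exponential dependence cannot be removed. We obtain related bounds for $H\to$ gluons and $\gamma^*\to q\bar q\,+$ gluons without any soft approximation. As a consequence, a recoil-free soft shower can be corrected to the exact emission pattern at every multiplicity, with unit weights and cutoff-independent overhead factors.

## 1. INTRODUCTION

Dipole showers generate many-gluon states by iterating the one-gluon eikonal factor. For soft gluons $1,\dots,r$, colour-ordered between massless emitters $a$ and $b$, the iteration gives [2]

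$$S_r=4^r\,\frac{s_{ab}}{s_{a1}s_{12}\cdots s_{rb}} .\tag{1}$$

The exact tree-level counterpart is $W_r=\sum_h|\mathrm{Eik}_h|^2$, where $\mathrm{Eik}_h$ is the Berends–Giele soft factor [3] for gluon helicities $h$. We write $R_r=W_r/S_r$.

In Section 10 of the Les Houches 2009 report [1], Weinzierl compared the two quantities. He noted that they agree for any strong ordering of the energies, but differ at leading power for two gluons of similar energy. Emissions at a common scale were left to future algorithms. This is the part of the report that we take further.

Much has been computed since. The triple-soft current was obtained in Ref. [5]. Liu, Liu and Zhang have constructed the colour-space current for any $r$ [6] and its square for $r\le4$ [7]. Double-soft corrections have been included in showers [8–10]. For unit-weight events the ratio of the exact density to the shower density must be bounded. This is delicate already at $r=2$, where it holds for some showers and fails for others [10].

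At higher multiplicity, iterated matrix-element corrections [11,12] rely on numerical comparisons with a few emissions. The older practice of approximating all helicities by maximally helicity-violating (MHV) ones [13] is also supported numerically. We know of no proof that $R_r$ is bounded for general $r$.

Boundedness is not evident from the diagrams. For example, if gluon 2 is very soft and gluons 1 and 3 are nearly collinear, the propagator $1/s_{123}$ is large, while eq. (1) has no singularity in $s_{13}$. Colour coherence has to control every such region, including nested ones.

Let $C_n=\frac1{n+1}\binom{2n}{n}\le4^n$ be the Catalan numbers. **Our main result is that, for all $r\ge1$, all helicities and all real non-singular momenta,**

$$|\mathrm{Eik}_h|\le45^{\,r-1}C_{r-1}\,|\mathrm{Eik}_{+\cdots+}|,\tag{2}$$

**and therefore**

$$2^{1-r}\le R_r\le\Lambda_r\equiv\big(45^{\,r-1}C_{r-1}\big)^2\le180^{\,2r-2}.\tag{3}$$

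The base 180 is not optimised, but exponential behaviour is necessary on both sides:

$$\inf R_r\le2^{-\lfloor r/2\rfloor},\qquad \sup R_r\ge(145/128)^{\lfloor r/2\rfloor}.\tag{4}$$

The proof evaluates each off-shell current in its own rest frame and averages over the direction of the light-cone gauge vector. Section 2 fixes the notation and Section 3 proves eqs. (2)–(4). Section 4 treats hard emissions, and Section 5 gives the consequences for showers.

## 2. CONVENTIONS AND DEFINITIONS

### 2.1 Kinematics and norms

The metric is mostly minus. All null vectors are real and future-directed, and no two parton momenta are parallel. Gluon $i$ has momentum $k_i$ and a polarisation vector $\epsilon_i$ of definite helicity. For $0\le i<j\le r$ and null $p,q$ we define

$$K_{ij}=k_{i+1}+\dots+k_j,\qquad |pq|=\sqrt{2p\cdot q},\qquad
\Pi_{ij}(p,q)=\frac1{|pk_{i+1}|\,|k_{i+1}k_{i+2}|\cdots|k_jq|}.$$

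Two neighbouring chains join according to

$$\Pi_{im}(p,q)\,\Pi_{mj}(q,p')=\chi_m\,\Pi_{ij}(p,p'),\qquad
\chi_m=\frac{|k_mk_{m+1}|}{|k_mq|\,|qk_{m+1}|}.\tag{5}$$

Fix a frame with time direction $t$. For null vectors of unit energy, $|pq|=|\hat p-\hat q|\le2$ is the chordal distance between their directions. If $q$ has unit energy, the triangle inequality gives

$$\chi_m\le\frac1{2\delta_m}+\frac1{2\delta_{m+1}},\qquad \delta_m=\tfrac12|\hat k_m-\hat q|\le1.\tag{6}$$

Let $\langle\cdot\rangle$ denote the uniform average over $\hat q$. Each $\delta_m^2$ is uniformly distributed on $[0,1]$. Hence $\langle1/\delta_m\rangle=2$ and $\langle\ln\delta_m\rangle=-\frac12$, and

$$\langle\chi_m\rangle\le2,\qquad\langle\delta_m\rangle=\tfrac23,\qquad\langle\delta_m\delta_l\rangle\ge\exp(-1).\tag{7}$$

The last bound follows from Jensen's inequality.

Let $e,e'$ denote real spatial unit vectors and $u,v$ null vectors of unit energy. For a complex vector $B$ and an antisymmetric tensor $F$, with $F(u,v)=F_{\mu\nu}u^\mu v^\nu$, we set

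$$\|B\|=\sup_e|e\cdot B|,\qquad\|F\|=\sup_{u,e}|F(u,e)|.$$

Taking $u=t\pm e'$ shows that $|F(t,e)|$ and $|F(e',e)|$ are at most $\|F\|$. The real and imaginary parts of the spatial vector $\vec B$ each have length at most $\|B\|$.

For fixed $u$, the vectors $\pm(v-u)/|uv|$ are dense among spatial unit vectors. Using $F(u,v)=F(u,v-u)$, we find

$$\|F\|=\sup_{u,v}\frac{|F(u,v)|}{|uv|}.\tag{8}$$

Similarly, if $q\cdot B=0$ for a null $q$ of unit energy, then

$$\|B\|=\sup_u\frac{|u\cdot B|}{|uq|},\qquad |t\cdot B|\le\|B\|.\tag{9}$$

### 2.2 Currents as triangular matrices

Berends–Giele currents [4] are the coefficients of a classical Yang–Mills solution, and field-strength currents make their recursion quadratic [15]. We use these facts in matrix form. Momenta sit on the diagonal, as in reduced large-$N$ models [16].

Let $X^\mu=\mathrm{diag}(x_0^\mu,\dots,x_r^\mu)$ with $x_j-x_i=K_{ij}$, so that $[X,Y]_{ij}=-K_{ij}Y_{ij}$ for any matrix $Y$. Let $A^\mu$ be strictly upper triangular with $A_{i-1,i}=\epsilon_i$. We put $D=X+A$ and $F_{\mu\nu}=[D_\mu,D_\nu]$, and impose

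$$[D^\mu,F_{\mu\nu}]=0.\tag{10}$$

Entry $(i,j)$ of this equation reads $K_{ij}^2A_{ij}-K_{ij}(K_{ij}\cdot A_{ij})+N_{ij}=0$, where $N_{ij}$ involves only shorter intervals. Once eq. (10) holds for those intervals, the identity $[D^\nu,[D^\mu,F_{\mu\nu}]]=0$ gives $K_{ij}\cdot N_{ij}=0$. So $A_{ij}=-N_{ij}/K_{ij}^2$ solves the equation for $j-i\ge2$. This is the Berends–Giele recursion in Feynman gauge.

### 2.3 Wilson lines

Let $p$ be null and not parallel to any gluon. The diagonal entries of $p\cdot D$ are strictly increasing. There is thus a unique upper triangular matrix $V_p$ with unit diagonal such that

$$V_p^{-1}(p\cdot D)V_p=p\cdot X .$$

The first row $w$ of $V_a^{-1}$ and the last column $w'$ of $V_b$ satisfy $w_0=w'_r=1$ and

$$w_j=-\sum_{m<j}\frac{w_m\,a\cdot A_{mj}}{a\cdot K_{0j}},\qquad
w'_i=\sum_{m>i}\frac{b\cdot A_{im}\,w'_m}{b\cdot K_{ir}} .$$

These are the eikonal Feynman rules for attaching currents to the two hard lines. The soft factor of Ref. [3] is therefore $\mathrm{Eik}_h=\sum_mw_mw'_m$. It is unchanged under $a\to-a$ or $b\to-b$, so incoming emitters are also covered.

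Dressing off-shell currents with Wilson lines is a known device [17]. We allow different directions on the two sides:

$$U^{pq}=V_p^{-1}V_q,\qquad A^q=V_q^{-1}DV_q-X,\qquad B^{pq}=U^{pq}A^q,\qquad F^{pq}=V_p^{-1}FV_q .$$

Then $\mathrm{Eik}_h=U^{ab}_{0r}$, and $A^q=B^{qq}$ contains the currents in the light-cone gauge $q\cdot A^q=0$. From $U^{pq}(X+A^q)=(X+A^p)U^{pq}$ we get

$$B^{pq}_{ij}=(A^pU^{pq})_{ij}-K_{ij}U^{pq}_{ij}.\tag{11}$$

The definitions and eq. (11) give

$$q\cdot B^{pq}=0,\qquad U^{pq}_{ij}=-\frac{p\cdot B^{pq}_{ij}}{p\cdot K_{ij}},\qquad
y\cdot A^q_{ij}=\frac{F^{qq}_{ij}(y,q)}{q\cdot K_{ij}}\tag{12}$$

for $i<j$ and any vector $y$.

We can pass through an arbitrary third direction $q$. For $F$ we use $F^{pp'}=U^{pq}F^{qp'}$ and $F^{qp'}=F^{qq}U^{qp'}$. For $B$ we use $B^{pp'}=U^{pq}B^{qp'}$ and eq. (11). The results are

$$F^{pp'}_{ij}=F^{qq}_{ij}+\sum_{i<m<j}\Big(F^{qq}_{im}U^{qp'}_{mj}+U^{pq}_{im}F^{qp'}_{mj}\Big),\tag{13}$$

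$$B^{pp'}_{ij}=A^{q}_{ij}+\sum_{i<m<j}\Big(A^{q}_{im}U^{qp'}_{mj}+U^{pq}_{im}B^{qp'}_{mj}\Big)-K_{ij}U^{qp'}_{ij}.\tag{14}$$

## 3. MULTIPLE SOFT EMISSIONS

### 3.1 Bounds on the dressed currents

Set $c_\ell=2^{\ell/2}\,45^{\,\ell-1}C_{\ell-1}$. The Catalan recursion gives

$$c_1=\sqrt2,\qquad c_\ell=45\sum_{m=1}^{\ell-1}c_mc_{\ell-m}\quad(\ell\ge2).\tag{15}$$

We prove by induction on $\ell=j-i$ that, with $K=K_{ij}$,

$$|u\cdot B^{pp'}_{ij}|\le c_\ell\,|up'|\sqrt{(K\cdot u)(K\cdot p)}\;\Pi_{ij}(p,p'),\tag{16}$$

$$|F^{pp'}_{ij}(u,v)|\le c_\ell\,|uv|\sqrt{(K\cdot u)(K\cdot v)(K\cdot p)(K\cdot p')}\;\Pi_{ij}(p,p').\tag{17}$$

Here $u,v$ are arbitrary null vectors, and $p,p'$ are arbitrary null vectors not parallel to a gluon. Both statements are Lorentz invariant. They are also unchanged by rescaling any of $u,v,p,p'$, or all gluon momenta together. Taking $u=p$ in eq. (16) and using eq. (12) yields

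$$|U^{pp'}_{ij}|\le c_\ell\,|pp'|\,\Pi_{ij}(p,p').\tag{18}$$

**One gluon.** In this case $F(u,v)=(k\cdot u)(k\cdot v)\,\epsilon\cdot J$, where $J=u/(k\cdot u)-v/(k\cdot v)$ is real and orthogonal to $k$. For either helicity $|\epsilon\cdot J|^2=-J^2/2$, so

$$|F(u,v)|=|uv|\sqrt{(k\cdot u)(k\cdot v)/2}.$$

Since $\Pi(p,p')=\frac12[(k\cdot p)(k\cdot p')]^{-1/2}$, eq. (17) holds with equality. So does eq. (16), because $u\cdot B^{pp'}=F(u,p')/(k\cdot p')$.

**Choice of frame.** For $\ell\ge2$ the vector $K$ is timelike. We work in its rest frame, scale the momenta so that $K=t$, and give $u,v,p,p',q$ unit energy.

Consider a proper subinterval with momentum $K'$ and length $\ell'$. It has $K'\cdot u\le1$ for every $u$. The induction hypothesis, with eqs. (8), (9) and (18), therefore gives

$$\begin{aligned}
|U^{p_1p_2}|&\le2c_{\ell'}\,\Pi(p_1,p_2),\\
\|B^{p_1p_2}\|&\le c_{\ell'}\sqrt{K'\cdot p_1}\;\Pi(p_1,p_2),\\
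\|F^{p_1p_2}\|&\le c_{\ell'}\sqrt{(K'\cdot p_1)(K'\cdot p_2)}\;\Pi(p_1,p_2)
\end{aligned}\tag{19}$$

on that subinterval, for $p_1,p_2\in\{p,p',q\}$. The square roots are at most 1.

**The field equations.** Write $G=F^{qq}$. Eq. (10) and the Jacobi identity hold for $X+A^q$. With an orthonormal spatial basis $e_1,e_2,e_3$, their $(i,j)$ entries are

$$G_{ij}(t,e)=\Big([t\cdot A^q,G(t,e)]-\sum_{\alpha=1}^3[e_\alpha\cdot A^q,G(e_\alpha,e)]\Big)_{ij},$$

$$G_{ij}(e',e)=\Big([t\cdot A^q,G(e',e)]+[e'\cdot A^q,G(e,t)]+[e\cdot A^q,G(t,e')]\Big)_{ij}.$$

Both $A^q$ and $G$ are strictly upper triangular, so only proper subintervals occur on the right.

Fix the intermediate matrix index $m$ and the order of the two factors. Splitting $\vec A^q$ into real and imaginary parts bounds the sum over $\alpha$ by $2\|A^q\|\|G\|$. Each of the other four products is at most $\|A^q\|\|G\|$. Adding the two equations, we obtain

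$$\|G_{ij}\|\le6\sum_{i<m<j}\big(\|A^q_{im}\|\|G_{mj}\|+\|G_{im}\|\|A^q_{mj}\|\big).$$

Put $z=K_{im}\cdot q$, so that $K_{mj}\cdot q=1-z$. Inserting eq. (19) produces the factor $\sqrt z\,(1-z)+z\sqrt{1-z}\le1/\sqrt2$. With eqs. (5) and (12) this gives

$$\|A^q_{ij}\|\le\|G_{ij}\|\le3\sqrt2\;\Pi_{ij}(q,q)\sum_{i<m<j}c_{m-i}\,c_{j-m}\,\chi_m .\tag{20}$$

**Averaging over the gauge.** Define

$$T=\frac{\max\big(\|B^{pp'}_{ij}\|,\|F^{pp'}_{ij}\|\big)}{\Pi_{ij}(p,p')},$$

which does not depend on $q$. The last term of eq. (14) has no spatial part, so it does not contribute to the norm. Since chordal distances are at most 2,

$$\Pi_{ij}(q,p')\le\frac{\Pi_{ij}(p,p')}{\delta_{i+1}},\qquad
\Pi_{ij}(q,q)\le\frac{\Pi_{ij}(p,p')}{\delta_{i+1}\delta_j}.$$

We insert eqs. (19) and (20) into eqs. (13) and (14), and use eq. (5). For almost every $\hat q$,

$$T\le\Big(\frac{3\sqrt2}{\delta_{i+1}\delta_j}+\frac2{\delta_{i+1}}+2\Big)\sum_{i<m<j}c_{m-i}\,c_{j-m}\,\chi_m .$$

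Now multiply by $\delta_{i+1}\delta_j$ and average over $\hat q$. By eqs. (7) and (15),

$$T\le2\exp(1)\,(4+3\sqrt2)\sum_{m=1}^{\ell-1}c_mc_{\ell-m}\le c_\ell ,$$

since the prefactor is less than 45. By eqs. (8) and (9), $T\le c_\ell$ is the statement of eqs. (16) and (17) in this frame. Lorentz invariance completes the induction.

### 3.2 The emission probability

The Parke–Taylor formula [14,4] gives the soft factor for equal helicities [3]:

$$|\mathrm{Eik}_{+\cdots+}|=|\mathrm{Eik}_{-\cdots-}|=2^{r/2}\,|ab|\,\Pi_{0r}(a,b)=\sqrt{2^{-r}S_r}.$$

Eq. (2) is then eq. (18) applied to $U^{ab}_{0r}$. Summing its square over the $2^r$ helicity configurations gives the upper bound in eq. (3). Keeping only the two equal-helicity configurations gives the lower bound.

### 3.3 Two gluons and the growth with multiplicity

For $r=2$ the optimal constants follow from the formula of Ref. [3], as quoted in Ref. [1]. With $s_{a12}=s_{a1}+s_{a2}$ and $s_{12b}=s_{1b}+s_{2b}$, define

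$$\mu^2=\frac{s_{a1}s_{2b}}{s_{a12}s_{12b}},\qquad
\nu^2=\frac{s_{a2}s_{1b}}{s_{a12}s_{12b}},\qquad
\tau=\frac{s_{ab}s_{12}}{s_{a12}s_{12b}},$$

with $\mu,\nu\ge0$. The Cauchy–Schwarz inequality gives $\mu+\nu\le1$. A Sudakov decomposition gives $\tau=\mu^2+\nu^2-2\mu\nu\cos\varphi$, where $\varphi$ is the relative azimuth of the gluons. The formula becomes

$$R_2=1+\frac12\Big[\tau-3\mu^2-\nu^2+\frac{\mu^2(\mu^2-\nu^2)^2}{\tau}\Big].$$

This is convex in $\tau$, so it is largest at an endpoint $\tau=(\mu\pm\nu)^2$. There $R_2=1+\omega+\omega^2/2$ with $\omega=\mu(\pm\nu-\mu)$, and $-1\le\omega\le\mu(1-2\mu)\le\frac18$. Combining this with eq. (3),

$$\frac12\le R_2\le\frac{145}{128}.\tag{21}$$

The maximum is attained at $\mu=\frac14$, $\nu=\frac34$, $\varphi=\pi$. The minimum is approached as $\mu\to1$.

Soft currents factorise when one group of gluons is much softer than the others, with the harder gluons acting as emitters (Ref. [3] and Theorem 6.5 of Ref. [6]). If the last two gluons are the softer group, then

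$$\mathrm{Eik}(a,1,\dots,r,b)\simeq\mathrm{Eik}(a,1,\dots,r-2,b)\;\mathrm{Eik}(r-2,r-1,r,b).$$

Eq. (1) factorises exactly in the same way, so $R_r\to R_{r-2}R_2$. Choosing each successive pair near an extreme of eq. (21) proves eq. (4).

## 4. HARD EMISSIONS

Eqs. (16) and (17) involve no soft approximation, so they also control complete decay amplitudes. Couplings and colour factors are stripped off in this section.

### 4.1 Higgs decay to gluons

In the heavy-top limit, the partial amplitude for $H\to n$ gluons is $M_h=\sum G_I^{\mu\nu}G_{I'\mu\nu}$. The sum runs over the ways of cutting the colour cycle into two non-empty arcs $I$ and $I'$. It does not depend on the gauge vector $q$. In this normalisation the all-plus and all-minus amplitudes have modulus [18]

$$M_+=2^{(n-2)/2}\,m_H^4\,\Pi_\circ,\qquad \Pi_\circ=(s_{12}s_{23}\cdots s_{n1})^{-1/2}.$$

We show that throughout the decay phase space

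$$|M_h|\le3n^2\,45^{\,n-2}C_{n-1}\,M_+ .\tag{22}$$

Work in the Higgs rest frame with $m_H=1$. Each open cap $\delta_m<1/\sqrt n$ has a fraction $1/n$ of the area of the sphere. To cover the sphere, the $n$ caps would have to be disjoint, which is impossible because the sphere is connected. We choose $\hat q$ outside all of them. Then $\chi_m\le\sqrt n$ by eq. (6).

Next, $|G_I^{\mu\nu}G_{I'\mu\nu}|\le12\|G_I\|\|G_{I'}\|$. Let $I$ have $m$ gluons and put $z=K_I\cdot q$. By eq. (19), and eq. (5) at both cuts, the corresponding term is at most

$$12\,z(1-z)\,n\,c_mc_{n-m}\Pi_\circ\le3n\,c_mc_{n-m}\Pi_\circ .$$

The sum of $c_mc_{n-m}$ over all pairs of arcs is $\frac n2\,2^{n/2}45^{\,n-2}C_{n-1}$, which proves eq. (22). The helicity sum is at least $2M_+^2$, so the comparison is again two-sided.

### 4.2 Electron–positron annihilation

Let $H^\mu$ be the colour-ordered current for $\gamma^*(Q)\to q(a)+r\text{ gluons}+\bar q(b)$. Put $z_a=2a\cdot Q/Q^2$ and $z_b=2b\cdot Q/Q^2$. We show that for $r\ge1$

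$$2^{2-r}(z_a^2+z_b^2)\le\frac{-\sum_{\rm hel}H\cdot H^*}{4^rQ^4/(s_{a1}s_{12}\cdots s_{rb})}\le24\,\big(45^{\,r}C_{r+1}\big)^2 .\tag{23}$$

Up to a phase, one of the MHV currents [4] is

$$2^{r/2}\,\frac{\langle b|\gamma^\mu\,\gamma\!\cdot\!Q|b\rangle}{\langle a1\rangle\langle12\rangle\cdots\langle rb\rangle}.$$

It contributes $2^{r+1}z_b^2Q^4\,\Pi_{0r}(a,b)^2$ to the helicity sum. Adding its images under parity and charge conjugation gives the lower bound.

For the upper bound, take $x_0=k_0=a$ and $k_{r+1}=b$. Set $\Pi_{ii}(p,q)=1/|pq|$, so that eq. (5) also applies to the cuts next to the quarks. The quark currents form a row $\psi$ and the antiquark currents a column $\phi$, determined by

$$\psi\,(\gamma\cdot D)=0,\qquad \gamma\cdot(D-Q)\,\phi=0,\qquad\psi_0=\bar u(a),\qquad\phi_r=v(b).$$

With $\psi^q=\psi V_q$ and $\phi^q=V_q^{-1}\phi$, we have $H^\mu=\sum_m\psi^q_m\gamma^\mu\phi^q_m$ for any $q$.

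Let $|\cdot|_t$ be the Euclidean norm of a spinor in the frame with time direction $t$. We claim that in every frame

$$|\psi^p_j|_t\le g_j\sqrt{(x_j\cdot t)(x_j\cdot p)}\;\Pi_{0j}(a,p),\qquad g_j=2^{1+j/2}\,45^{\,j}C_j .\tag{24}$$

For $j=0$ this is an equality. For $j\ge1$, go to the rest frame of $x_j$, scale its mass to 1, and give $p,q$ unit energy. The Dirac equation and $\psi^p=\psi^qU^{qp}$ give

$$\psi^p_j=\sum_{m<j}\psi^q_m\big(U^{qp}_{mj}-\gamma\cdot A^q_{mj}\,\gamma^0\big).$$

The operator norm of $\gamma\cdot A^q$ is at most $3\|A^q\|$. By induction and eq. (19),

$$|\psi^p_j|\le\Pi_{0j}(a,p)\Big(2+\frac3{\delta_j}\Big)\sum_{m<j}g_mc_{j-m}\chi_m .$$

Multiplying by $\delta_j$ and averaging with eq. (7) gives $|\psi^p_j|\le15\,\Pi_{0j}(a,p)\sum_mg_mc_{j-m}$.

The squared norm is the time component of a future-directed causal vector. In any other frame it is therefore larger by at most a factor $2x_j\cdot t$. Since $15\sqrt2<45$ and $g_j=45\sum_{m<j}g_mc_{j-m}$, eq. (24) follows. The same argument applies to $\phi^p_j$, with $Q-x_j$, $g_{r-j}$ and $\Pi_{jr}(p,b)$.

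Finally, work in the rest frame of $Q$. The square roots in the bounds on $\psi^q_m$ and $\phi^q_m$ multiply to at most $Q^2/4$. One more average over $\hat q$ gives

$$|e\cdot H|\le\tfrac12Q^2\,\Pi_{0r}(a,b)\sum_{m=0}^rg_mg_{r-m}=2^{1+r/2}\,45^{\,r}C_{r+1}\,Q^2\,\Pi_{0r}(a,b).$$

Current conservation removes the time component of $H$. Summing the square over three directions and $2^{r+1}$ helicity configurations proves eq. (23).

## 5. IMPLICATIONS FOR PARTON SHOWERS

**A test for bounded weights.** Suppose a shower produces the tree-level soft density $w_r$ for a given colour ordering. By eq. (3), $W_r/w_r$ is bounded if and only if $S_r/w_r$ is bounded. Whether that ordering admits a bounded correction can thus be decided from eq. (1) alone, at any multiplicity and for any recoil scheme.

**Unweighting.** Draw momenta with density proportional to $S_r$, under any cuts that make it integrable, and draw helicities uniformly. Accept with probability $2^r|\mathrm{Eik}_h|^2/(\Lambda_rS_r)$, which is at most 1 by eq. (2). The accepted events follow the exact soft distribution. The efficiency is at least $2^{1-r}/\Lambda_r$, whatever the cuts.

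**Corrections at every multiplicity.** We apply the iterated corrections of Refs. [11,12] to a leading-colour soft shower with fixed coupling and no recoil. The shower is ordered in transverse momentum relative to $a$ and $b$. It runs between two fixed scales, with a minimum angle between all pairs of partons. Put $R_0=W_0=1$ and

$$d\rho(k)=2\pi\alpha_sN\,\frac{d^3k}{(2\pi)^32E_k},$$

where $N$ is the number of colours. A state with $r$ gluons evolves as follows.

1. Each dipole $(m,m+1)$ generates trial emissions at the rate
$$\frac{\Lambda_{r+1}}{R_r}\;\frac{4s_{m,m+1}}{s_{mk}\,s_{k,m+1}}\;d\rho(k).$$
2. The hardest trial is accepted with probability $R_{r+1}/\Lambda_{r+1}$. In either case the evolution continues from its scale.

By eq. (3), the acceptance probability never exceeds 1. The overhead factor $\Lambda_{r+1}/R_r$ is at most $2^r\Lambda_{r+1}$, independently of the cutoffs.

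The accepted rate is $(W_{r+1}/W_r)\,d\rho$. Each colour-ordered configuration has exactly one history, so the rates telescope. Its density is $W_r\prod_i d\rho(k_i)$ times a Sudakov factor $1+O(\alpha_s)$. The shower therefore has unit weights and reproduces the exact tree-level soft pattern for every $r$.

**Full colour.** For a colour-singlet $q\bar q$ source, the squared current with couplings removed is

$$|J_r|^2=\frac1N\sum_h\sum_{\sigma,\sigma'}\mathrm{tr}\big(T_\sigma T_{\sigma'}^\dagger\big)\,\mathrm{Eik}_h(\sigma)\,\mathrm{Eik}_h(\sigma')^* .$$

Here $T_\sigma$ is the product of generators in the order $\sigma$, and gluon colours are summed. Extending the colour sums from $SU(N)$ to $U(N)$ adds non-negative terms.

For $U(N)$, each trace is $2^{-r}N^{\mathrm{cyc}(\pi)}$, where $\mathrm{cyc}$ counts the cycles of a permutation $\pi$ of the $r+1$ colour lines. At fixed $\sigma$, distinct $\sigma'$ give distinct $\pi$. Every row sum of the colour matrix, and hence its largest eigenvalue, is then at most $2^{-r}N(N+1)\cdots(N+r)$. Thus

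$$|J_r|^2\le2^{-r}(N+1)\cdots(N+r)\,\Lambda_r\sum_\sigma S_r(\sigma).\tag{25}$$

The full-colour weight is therefore also bounded at each multiplicity.

## CONCLUSIONS

For any number of soft gluons, the strongly ordered formula gives the size of the exact tree-level emission probability everywhere in phase space, up to a factor exponential in the multiplicity. The same method bounds the exact amplitudes for Higgs decay to gluons and for $e^+e^-$ annihilation into a quark pair and gluons.

The constants are far too large for practical use as overhead factors: $\Lambda_2=2025$, while the optimal value is $145/128$. The results are at tree level, and we make no claim about the logarithmic accuracy of the corrected shower. The optimal growth rate remains open, as do the extensions to additional quark pairs and to hard initial-state radiation.
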